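\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title{Counting abelian varieties over $\FF_p$, one simple factor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

The theorems of Honda and Tate classify abelian varieties over a finite field up to isogeny, but they do not directly answer a finer question: \emph{Fix a prime $p$, and write $B(p,g)$ for the number of $g$-dimensional abelian varieties over $\FF_p$ up to isomorphism. How fast does $B(p,g)$ grow with $g$?} Lipnowski and Tsimerman \cite{LT} discovered that $\log B(p,g)=O(g^2)$, in contrast with the count of principally polarized varieties. Their Theorem 0.1 states that
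\begin{equation}\label{ltbound}
B(p,g)=o_\epsilon\left(p^{(\frac{17}{2}+\epsilon)g^2}\right).
\end{equation}
Lee \cite{Lee} pointed out some errors in their estimates; once these are corrected, the argument gives $2^{34g^2}p^{\frac{69}{4}g^2(1+o(1))}$. He refined the same method to obtain $p^{\frac{45}{4}g^2(1+o(1))}$, and he proved the lower bound $p^{\frac12 g^2(1+o(1))}$.

This paper gives a short proof of \eqref{ltbound} for every prime $p$, with a smaller exponent.

\begin{thm}\label{main}
Let $p$ be a prime, and let $Q$ be a real number with $Q\geq 4p$ and $Q>p^{9/4}$. There is a constant $C=C(p,Q)$ such that $B(p,g)\leq C^gQ^{g^2}$ for all $g$. In particular,
$$B(p,g)=o_\epsilon\left(p^{(3+\epsilon)g^2}\right),$$
and for $p\geq 5$ the number $3$ may be replaced by $\frac94$.
\end{thm}

The method of \cite{LT} and \cite{Lee} writes an isogeny class as a union of adelic double coset spaces. One counts local orbits of lattices using work of Yun \cite{Yun}, bounds the index of every stabilizer, and passes to class groups by strong approximation. The class groups are then bounded using the class number formula, together with estimates for regulators and zeta residues.

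None of these steps is needed here. A nonzero abelian variety is an extension of a smaller one by a simple one, so by induction it is enough to count simple varieties and to count extensions. Outside one isogeny class, simple varieties are determined by ideal classes of a ring $\ZZ[x]/(f)$. Minkowski's theorem and division with remainder show that there are at most $3|\disc f|$ such classes. Extensions form a group, whose order is bounded by a single determinant.

The tools have earlier sources. The reduced basis of an ideal in \S\ref{ideals} is that of Szekeres \cite{Szekeres}. In \S\ref{simple}, the link with ideal classes is due to Waterhouse \cite{Waterhouse}, the count of polynomials by power sums follows \cite[Lemma 2.1]{LT}, and the discriminant estimate is also used in \cite[\S3.2]{Lee}. The bound on extensions in \S\ref{extensions} is a weak form of an exact formula of Milne \cite{Milne}, who likewise compares extensions of varieties with extensions of their Tate modules. Its local determinant estimate also occurs in \cite[\S3.1.4]{LT}. We prove all of these statements below. The saving comes from filtering the abelian variety itself rather than its local lattices, and from counting all ideal classes at once, invertible or not. Both counts are then global from the start.

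Section \ref{prelim} lists the standard facts that we assume about abelian varieties. Sections \ref{ideals} and \ref{simple} count ideal classes and simple varieties. Section \ref{extensions} counts extensions and carries out the induction.

\section{Preliminaries}\label{prelim}

All abelian varieties, subvarieties and homomorphisms are defined over $\FF_p$. Let $A$ have dimension $g$ and Frobenius endomorphism $F$. For $\ell\neq p$, let $T_\ell A$ be the Tate module. Let $T_pA$ be the $\ZZ_p$-dual of the contravariant Dieudonn\'e module of $A[p^\infty]$. Over the prime field, the two Dieudonn\'e operators are the linear maps $F$ and $pF^{-1}$, so the prime $p$ needs no separate treatment. From now on $\ell$ denotes any prime, \emph{including $p$}.

The $\ZZ_\ell$-module $T_\ell A$ is free of rank $2g$, and we make it a $\ZZ_\ell[x]$-module by letting $x$ act as $F$. The functor $T_\ell$ is additive, and it takes short exact sequences of abelian varieties to short exact sequences. Put $V_\ell A=T_\ell A\otimes_{\ZZ_\ell}\QQ_\ell$. We use three classical facts; see \cite{Tate} and \cite{WM} for the first two, and \cite[Chapters 2 and 6]{Waterhouse} for the third.

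\begin{itemize}
\item[(A)] The action of $F$ on $V_\ell A$ is semisimple. Its characteristic polynomial $f_A$ lies in $\ZZ[x]$ and does not depend on $\ell$. The complex roots of $f_A$ have absolute value $\sqrt p$.

\item[(B)] The group $\Hom(A,A')$ is free of finite rank, and for every $\ell$,
$$\Hom(A,A')\otimes\ZZ_\ell\xrightarrow{\ \sim\ }\Hom_{\ZZ_\ell[x]}(T_\ell A,T_\ell A').$$
The varieties $A$ and $A'$ are isogenous if and only if $f_A=f_{A'}$.

\item[(C)] If $A$ is simple, then either $f_A$ is irreducible over $\QQ$ and has no real root, or $f_A=(x^2-p)^2$. The second case is a single isogeny class of surfaces, containing a finite number $H_p$ of isomorphism classes.
\end{itemize}

An exact formula for $H_p$ is given in \cite[\S1]{XYY}, but we need only its finiteness.

\section{Bounding the number of ideal classes}\label{ideals}

Let $f\in\ZZ[x]$ be monic and irreducible of degree $n\geq2$, with a root $\theta$. Put
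$$R=\ZZ[\theta],\qquad K=\QQ(\theta),\qquad D=|\disc f|.$$
A \emph{fractional ideal} is a lattice $I\subset K$ of rank $n$ with $\theta I\subset I$; it need not be invertible. An \emph{ideal class} of $R$ is a $K^\times$-orbit of fractional ideals.

\subsection{Finding representatives of small index}

We recall two facts from \cite[Chapter I, \S\S5--6, and Chapter III, \S2]{Neukirch}. By Minkowski's theorem, every lattice $L\subset K$ of rank $n$ contains an element $\alpha\neq0$ with $|N_{K/\QQ}(\alpha)|\leq|\disc L|^{1/2}$. By Euler's formula, $R^\vee=f'(\theta)^{-1}R$, where $\vee$ denotes the dual lattice under the trace form.

\begin{lem}\label{smallindex}
Every ideal class contains an ideal $J\subset R$ with $[R:J]\leq\sqrt D$.
\end{lem}

\begin{proof}
Let $I$ be a fractional ideal, and choose $\alpha$ as above in $L=I^\vee$. Since $L$ is stable under $\theta$, it contains $\alpha R$, with index
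$$[L:\alpha R]=\frac{|N_{K/\QQ}(\alpha)|\sqrt D}{|\disc L|^{1/2}}\leq\sqrt D.$$
Dually, $I$ is contained in $\alpha^{-1}R^\vee$ with the same index. Take $J=\alpha f'(\theta)I$.
\end{proof}

\subsection{Counting reduced bases}

\begin{prop}\label{classes}
The ring $R$ has at most $3D$ ideal classes.
\end{prop}

\begin{proof}
Represent a given class by an ideal $J$ as in Lemma \ref{smallindex}, and regard elements of $R$ as polynomials in $\theta$ of degree less than $n$. By Hermite normal form, $J$ has a $\ZZ$-basis $w_0,\ldots,w_{n-1}$ in which $w_k$ has degree $k$ and leading coefficient $a_k>0$. For $1\leq k\leq n-1$, the element $\theta w_{k-1}$ lies in $J$ and has degree $k$. Hence
\begin{equation}\label{recursion}
\theta w_{k-1}=b_kw_k+\sum_{j=0}^{k-1}c_{kj}w_j
\end{equation}
for some integers $c_{kj}$ and the positive integer $b_k=a_{k-1}/a_k$.

For $k=1,2,\ldots,n-1$ in turn, replace $w_k$ by $w_k+\sum_{j<k}\lfloor c_{kj}/b_k\rfloor w_j$. This changes neither the leading coefficients nor the earlier relations, so we may assume that
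$$0\leq c_{kj}<b_k\qquad\text{for all }j<k.$$
Through \eqref{recursion}, the integers $b_k$ and $c_{kj}$ determine all the ratios $w_k/w_0$. They therefore determine the class of $J$, and it remains to count them.

Since $a_j=b_{j+1}\cdots b_{n-1}a_{n-1}$, we have
$$b_1b_2^2\cdots b_{n-1}^{n-1}\leq a_0a_1\cdots a_{n-1}=[R:J]\leq\sqrt D.$$
The left side is exactly the number of choices for the $c_{kj}$ once the $b_k$ are fixed. Counting the possible values of $b_1$ first, we see that the number of choices for the $b_k$ is at most
$$\sum_{b_2,\ldots,b_{n-1}\geq1}\frac{\sqrt D}{b_2^2\cdots b_{n-1}^{n-1}}\leq\sqrt D\prod_{k\geq2}\zeta(k)\leq e\sqrt D.$$
The last step uses $\sum_{k\geq2}(\zeta(k)-1)=\sum_{m\geq2}\frac1{m(m-1)}=1$. Altogether there are at most $eD\leq 3D$ choices.
\end{proof}

\begin{rem}
A different upper bound for the number of ideal classes of an order, in terms of the class number of $K$ and local orbital integrals, is given by Cho, Hong and Lee \cite{CHL}.
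\end{rem}

\section{Bounding the number of simple abelian varieties}\label{simple}

The next lemma is part of \cite[Theorem 6.1]{Waterhouse}.

\begin{lem}\label{dictionary}
Suppose that $f=f_{A_0}$ is irreducible. The number of isomorphism classes of abelian varieties isogenous to $A_0$ is at most the number of ideal classes of $R=\ZZ[x]/(f)$.
\end{lem}

\begin{proof}
Identify $K=R\otimes\QQ$ with $\QQ[F]\subset\End(A_0)\otimes\QQ$. An operator on a vector space whose characteristic polynomial is squarefree has a cyclic vector. Thus we may identify $V_\ell A_0$ with $K\otimes\QQ_\ell$, as a module over this algebra. When $\ell\nmid\disc f$, there is also a cyclic vector for $T_\ell A_0/\ell T_\ell A_0$. By Nakayama's lemma we may arrange that $T_\ell A_0=R\otimes\ZZ_\ell$ for all such $\ell$.

For each $A$ in the isogeny class, choose an isogeny $\phi_A:A\to A_0$. The lattices $\phi_A(T_\ell A)$ are $F$-stable, and they equal $R\otimes\ZZ_\ell$ for almost all $\ell$. So they are the completions of a fractional ideal $I_A\subset K$.

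Suppose that $I_{A'}=\alpha I_A$ with $\alpha\in K^\times$. Then $\psi=\phi_{A'}^{-1}\alpha\phi_A\in\Hom(A,A')\otimes\QQ$ maps $T_\ell A$ onto $T_\ell A'$ for every $\ell$. By (B), both $\psi$ and $\psi^{-1}$ are integral at every prime. Hence $\psi$ is an isomorphism.
\end{proof}

\begin{prop}\label{simplecount}
Let $S(p,g)$ be the number of isomorphism classes of simple abelian varieties of dimension $g\geq 1$ over $\FF_p$. Then
$$S(p,g)\leq 3(20g^3)^g\,p^{\frac94g^2}+H_p.$$
\end{prop}

\begin{proof}
By (C), we need only count the varieties $A$ for which $f=f_A$ is irreducible and has no real root. The roots $\lambda_1,\ldots,\lambda_{2g}$ then fall into conjugate pairs with product $p$, so $x^{2g}f(p/x)=p^gf(x)$. Thus $f$ is determined by its coefficients of $x^{2g-1},\ldots,x^g$. By Newton's identities, it is determined by the integers $s_k=\sum_i\lambda_i^k$ for $1\leq k\leq g$. As $|s_k|\leq2gp^{k/2}$, the number of possible $f$ is at most
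\begin{equation}\label{polynomials}
\prod_{k=1}^g\left(4gp^{k/2}+1\right)\leq(5g)^gp^{g(g+1)/4}.
\end{equation}

For $0\leq k<2g$, the $k$th column of the Vandermonde matrix $(\lambda_i^k)$ has squared length $2gp^k$. Hadamard's inequality gives
\begin{equation}\label{hadamard}
|\disc f|=|\det(\lambda_i^k)|^2\leq(2g)^{2g}p^{g(2g-1)}.
\end{equation}
By (B), Lemma \ref{dictionary} and Proposition \ref{classes}, each $f$ accounts for at most $3|\disc f|$ isomorphism classes. Multiplying \eqref{polynomials} by three times \eqref{hadamard} gives the bound.
\end{proof}

\section{Bounding the number of extensions}\label{extensions}

\subsection{The size of $\Ext^1(Y,X)$}

For abelian varieties $X$ and $Y$, let $\Ext^1(Y,X)$ be the group, under Baer sum, of equivalence classes of exact sequences
\begin{equation}\label{ses}
0\longrightarrow X\longrightarrow A\xrightarrow{\ q\ }Y\longrightarrow0
\end{equation}
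of commutative group schemes over $\FF_p$. The middle term $A$ is an abelian variety, and the class of \eqref{ses} determines it up to isomorphism. We allow $X$ and $Y$ to have common isogeny factors.

\begin{prop}\label{ext}
If $X$ and $Y$ have dimensions $g_1$ and $g_2$, then
$$\#\Ext^1(Y,X)\leq(4p)^{2g_1g_2}.$$
\end{prop}

\begin{proof}
Being additive and exact, $T_\ell$ induces a homomorphism from $\Ext^1(Y,X)$ to $E_\ell=\Ext^1_{\ZZ_\ell[x]}(T_\ell Y,T_\ell X)$. We first show that these maps give an injection into the product of the torsion subgroups:
\begin{equation}\label{injection}
\Ext^1(Y,X)\hookrightarrow\prod_\ell(E_\ell)_{\tors}.
\end{equation}

Consider an extension \eqref{ses}. Poincar\'e reducibility provides $s:Y\to A$ such that $qs$ is multiplication by a positive integer $m$. The pullback of \eqref{ses} along $m$ therefore splits, so its class is killed by $m$. Thus the images are torsion.

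Now suppose that \eqref{ses} splits after applying $T_\ell$, for every $\ell$. Let $N$ be the cokernel of $q_*:\Hom(Y,A)\to\End(Y)$. By (B), the class of $\mathrm{id}_Y$ vanishes in every $N\otimes\ZZ_\ell$. Since $N$ is finitely generated, this class vanishes in $N$, which means that \eqref{ses} splits. This proves \eqref{injection}.

Next we bound $(E_\ell)_{\tors}$. Put $M=\Hom_{\ZZ_\ell}(T_\ell Y,T_\ell X)$, and define $\delta:M\to M$ by $\delta(u)=F_Xu-uF_Y$. An extension of $T_\ell Y$ by $T_\ell X$ splits over $\ZZ_\ell$. With respect to a splitting, $x$ acts by a matrix
$$\begin{pmatrix}F_X&u\\0&F_Y\end{pmatrix},\qquad u\in M,$$
and changing the splitting changes $u$ by an arbitrary element of $\delta M$. Hence $E_\ell\cong M/\delta M$. Its torsion subgroup is $M'/\delta M$, where $M'=M\cap\delta(M\otimes\QQ_\ell)$.

Let $\lambda_i$ and $\mu_j$ be the roots of $f_X$ and $f_Y$, listed with multiplicity. By (A), $\delta$ is a difference of two commuting semisimple operators on $M\otimes\QQ_\ell$. So it is semisimple, with characteristic polynomial $\prod_{i,j}(x-\lambda_i+\mu_j)\in\ZZ[x]$. Its determinant on its image $M'\otimes\QQ_\ell$ is therefore the product of its nonzero eigenvalues,
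$$\rho=\prod_{\lambda_i\neq\mu_j}(\lambda_i-\mu_j).$$
This is a nonzero integer which does not depend on $\ell$. Since $\delta M'\subset\delta M$,
$$\#(E_\ell)_{\tors}=[M':\delta M]\leq[M':\delta M']=\ell^{\mathrm{val}_\ell(\rho)}.$$
By \eqref{injection}, $\#\Ext^1(Y,X)\leq|\rho|$. Finally, $\rho$ has at most $4g_1g_2$ factors, each of absolute value at most $2\sqrt p$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Since $Q>p^{9/4}$, Proposition \ref{simplecount} gives a constant $c>0$ with $S(p,h)\leq cQ^{h^2}$ for all $h\geq1$. We show by induction that $B(p,g)\leq(1+c)^gQ^{g^2}$, starting from $B(p,0)=1$.

An abelian variety $A$ of dimension $g\geq1$ contains a simple abelian subvariety $X$ of some dimension $h\geq1$, and $A$ is an extension of $A/X$ by $X$. By Proposition \ref{ext} and the inequality $4p\leq Q$,
\begin{align*}
B(p,g)&\leq\sum_{h=1}^gS(p,h)\,B(p,g-h)\,(4p)^{2h(g-h)}\\
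&\leq\sum_{h=1}^gc(1+c)^{g-h}\,Q^{h^2+(g-h)^2+2h(g-h)}\\
&=\left((1+c)^g-1\right)Q^{g^2}.
\end{align*}
This completes the induction.

The value $Q=p^3$ is allowed for every prime $p$, and $Q=p^{9/4+\epsilon/2}$ is allowed for $p\geq5$. These choices give the remaining assertions, and in particular \eqref{ltbound}.
\end{proof}

\end{document}
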